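\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[CR maps into tubes over null cones]{CR maps from hyperquadrics into tubes over null cones: classification and the exact range of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify CR maps from a hyperquadric in $\C^n$, $n\ge3$, into the local model in $\C^{m+1}$ for the tube over a null cone when $m\le 2n-2$. The signatures are arbitrary and transversality is not assumed. Apart from degenerate maps and isometries, only finitely many quadratic maps occur. For unrestricted $m$, we determine exactly the dimensions and signatures for which a non-isometric transversal map exists. In particular, a proper holomorphic map $\mathbb B^n\to D^{\mathrm{IV}}_N$, $n\geq4$, that is holomorphic across a boundary point is an isometry if $N\le 2n-1$. This is the optimal range, suggested by Xiao and Yuan.
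\end{abstract}
\maketitle

\section{Introduction}
This paper concerns CR maps from a real hyperquadric into the tube over the null cone of a real symmetric form. They are the boundary counterpart of proper maps from generalized balls into Lie balls and their indefinite versions. By the work of Webster \cite{W}, Faran \cite{F} and Huang \cite{H}, a sufficiently smooth proper map $\mathbb B^n\to\mathbb B^N$ is linear fractional if $N\le 2n-2$. For hyperquadrics of positive signature, a small difference of signatures forces rigidity in every codimension; see Baouendi--Huang \cite{BH}, Baouendi--Ebenfelt--Huang \cite{BEH} and Huang--Lu--Tang--Xiao \cite{HLTX1,HLTX2}.

For the Lie ball $D^{\mathrm{IV}}_N$, Xiao--Yuan \cite{XY} proved that algebraic proper maps from $\mathbb B^n$, $n\ge4$, are isometries if $N\le 2n-3$. They gave a counterexample for $N=2n$ and suggested that rigidity holds up to $N=2n-1$. Xiao \cite{X} reached $N=2n-2$, and Reiter--Son \cite{RS1,RS2} found non-isometric maps for $n=2,3$. Hien--Reiter--Son \cite{HRS} classified the transversal maps of codimension one in positive signature, and gave sufficient conditions for rigidity in higher codimension. We extend their classification to all codimensions up to $n-1$, and we replace the sufficient conditions by a necessary and sufficient one.

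Write $\la z,\bar z\ra_l=-\sum_{k\le l}|z_k|^2+\sum_{k>l}|z_k|^2$. The source and the target are
\begin{align*}
\mathbb H^{2n-1}_l&=\{(z,w)\in\C^n\mid \rho:=\Im w-\la z,\bar z\ra_l=0\},\\
\mathcal X^{2m+1}_{l'}&=\{(z,\zeta,w)\in\C^{m+1}\mid \rho':=(1-|\zeta|^2)\Im w-\la z,\bar z\ra_{l'}-\Re(\bar\zeta zz^t)=0,\ |\zeta|<1\}.
\end{align*}
Without loss of generality $0\le 2l\le n-1$ and $0\le 2l'\le m-1$. Throughout, $n\geq 3$, $m\ge2$ and
\[
(a,b)=(l+1,\,n-l),\qquad (p,q)=(l'+2,\,m+1-l').
\]
Thus $a\le b$, $2\le p\le q$, $a+b=n+1$ and $p+q=m+3$.

By a \emph{CR map} we mean a holomorphic germ $H$ sending $\mathbb H^{2n-1}_l$ into $\mathcal X^{2m+1}_{l'}$. For $l\ge1$, every smooth CR map is of this kind by the Lewy extension theorem \cite{BER}. For $l=0$, holomorphic extension is an assumption. We have $\rho'\circ H=Q\rho$ with $Q$ real-analytic, and $H$ is transversal where $Q\neq0$. We call $H$ \emph{degenerate} if $Q\equiv0$. We call it \emph{isometric} if $Q=\pm|g|^2$ with $g\not\equiv0$ holomorphic, that is, if it preserves the indefinite K\"ahler metrics with potentials $-\log|\rho|$ and $-\log|\rho'|$.

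The results are best stated in homogeneous coordinates. Signatures list the negative index first. Let $(V,\la\cdot,\cdot\ra)$ and $(W,h)$ be Hermitian spaces of signatures $(a,b)$ and $(p,q)$. Fix a \emph{real structure} on $W$, that is, an antilinear involution $C$ such that $B(Z,Z')=h(Z,CZ')$ is symmetric. Our hypersurfaces are open subsets of the homogeneous manifolds
\[
M=\{[x]\mid\la x,x\ra=0\},\qquad \mathcal M=\{[Z]\mid h(Z,Z)=B(Z,Z)=0,\ CZ\notin\C Z\}.
\]
A CR map therefore lifts to a $W$-valued map $F$. A \emph{standard embedding} is a linear map that preserves the Hermitian forms up to sign and commutes with the real structures. Two maps are \emph{equivalent} if they differ by a linear automorphism of $V$ preserving its form up to sign and a standard embedding of $W$ onto itself. These induce local CR automorphisms.

Two kinds of quadratic maps will appear. First, let $\sigma=\pm1$ and let $j\colon V\to V$ be antilinear with $j^2=-\sigma$ and $\la jx,jy\ra=\sigma\la y,x\ra$. For $\sigma=1$, such a $j$ exists exactly when $a$ and $b$ are even. For $\sigma=-1$, it exists exactly when $a=b$. Give $V\oplus V$ the structure
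\begin{equation}\label{e:double}
\tilde h(X,Y)=\la X_1,Y_1\ra+\sigma\la X_2,Y_2\ra,\qquad \tilde C(X_1,X_2)=(jX_2,-\sigma jX_1).
\end{equation}
If $v$ and $jv$ are linearly independent, put $\nu=(jv,-\sigma v)$ and
\[
\Phi_{j,v}(x)=\bigl(\la x,v\ra x,\ \la x,jv\ra x\bigr)\in\nu^\perp/(\nu^\perp\cap\C\nu).
\]
The target has dimension $2n$ if $\la v,v\ra=0$, and $2n+1$ otherwise.

Second, let $n=3$ and let $J$ be self-adjoint on $V$, with $J^2=\pm1$ and two-dimensional eigenspaces $U_\pm$. Put
\[
\Psi_J(x_++x_-)=(x_+^2,x_-^2)\in S^2U_+\oplus S^2U_-.
\]
Here $h$ is defined by $h(\Psi_Jx,\Psi_Jy)=\la Jx,y\ra\la x,y\ra$, and $B$ is a multiple of the determinant on each summand. Both constructions are checked in Section \ref{s:class}.

\begin{theorem}\label{t:1}
Let $n\ge3$ and $m\le 2n-2$, and let $H\colon\mathbb H^{2n-1}_l\to\mathcal X^{2m+1}_{l'}$ be a CR map with lift $F$. Then exactly one of the following holds.
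\begin{enumerate}[\rm I.]
\item $H$ is degenerate, and $F$ takes values in a totally $h$-isotropic subspace.
\item $H$ is isometric, and $F(x)=g(x)\iota(x)+\chi(x)$. Here $\iota\colon V\to W$ is linear and preserves the Hermitian forms up to sign, and $\chi$ takes values in a totally $h$-isotropic subspace orthogonal to $\iota V$.
\item $n$ is odd, $m\ge2n-3$, and $H$ is equivalent to a germ of some $\Phi_{j,v}$ followed by a standard embedding.
\item $n=3$, $m\geq 3$, and $H$ is equivalent to a germ of some $\Psi_J$ followed by a standard embedding.
\end{enumerate}
\end{theorem}

\begin{remark}
By Witt's theorem, $\Phi_{j,v}$ depends up to equivalence only on $\sigma$ and on the sign of $\la v,v\ra$. There are three maps $\Psi_J$ for $l=1$ and one for $l=0$. In II, the holomorphic data $g,\chi$ are subject to the single equation $B(F,F)=0$. For $m=n$ this gives the two isometries of \cite{HRS}; see Section \ref{ss:iso}.

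For $n=m=3$ and $l=l'=1$ we obtain five non-isometric maps, whereas \cite[Theorem 1.1]{HRS} lists four. The fifth is $\Psi_J$ with definite eigenspaces. In the notation of \cite{HRS}, it corresponds to the matrix $-P_4$. It belongs to the two-parameter family found there, but the reduction of that family treats $\alpha^2>\beta^2$ only for $\alpha>0$. The CR Ahlfors tensors for $P_4$ and $-P_4$ are definite of opposite signs, so the two maps are inequivalent.
\end{remark}

Our second theorem has no restriction on the codimension. Let $\hat a$ and $\hat b$ be the least even integers with $\hat a\geq a$ and $\hat b\geq b$.

\begin{theorem}\label{t:2}
Let $n\ge3$, and let $m,l,l'$ be arbitrary. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Some CR map $\mathbb H^{2n-1}_l\to\mathcal X^{2m+1}_{l'}$ is neither degenerate nor isometric.
\item Some transversal CR map $\mathbb H^{2n-1}_l\to\mathcal X^{2m+1}_{l'}$ is not isometric.
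\item We have $p\ge p_*$ and $q\ge q_*$ for one of the following pairs $(p_*,q_*)$:
\begin{enumerate}[\rm(i)]
\item $(2a,2b)$;
\item $(n+1,n+1)$;
\item $(2\hat a-1,2\hat b-1)$;
\item $(n,n)$, if $a=b$;
\item $(2,4)$, $(4,6)$, $(5,9)$, if $l=0$ and $n=3,4,5$, respectively.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $l=l'=1$, rigidity was obtained in \cite[Section 5]{HRS} when $m\le2n-4$. By Theorem \ref{t:2}, this is sharp for odd $n$, while for even $n$ the sharp range is $m\le 2n-2$.
\end{remark}

The case $l=l'=0$ confirms the suggestion in \cite[Remark 1.3]{XY} for all $n\ge4$.

\begin{corollary}\label{c:ball}
Let $n\ge4$ and $n<N\le2n-1$. Let $H\colon\mathbb B^n\to D^{\mathrm{IV}}_N$ be a proper holomorphic map that extends holomorphically across some boundary point. Then the Bergman metrics satisfy $H^*\omega_{D^{\mathrm{IV}}_N}=\frac N{n+1}\,\omega_{\mathbb B^n}$.
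\end{corollary}

The proofs bound the Hermitian rank of $Q$ by restricting the map to the members of a flag. The use of orthogonal linear subspaces goes back to Faran \cite{F} and was developed by Gao--Ng \cite{GN1,GN2}, who found the numerical gaps in Corollary \ref{c:rank} for ranks of Hermitian polynomials and for maps between generalized balls. See also Gao \cite{G1,G2} for related rank estimates. Wang--Yue--Zhou \cite{WYZ} use flags and divisibility by a moving linear form in their work on the SOS conjecture. What we need, and prove below, is a bound for the rank of $Q$ itself, valid for germs and in every signature.

Section \ref{s:norm} sets up the homogeneous formulation, and Section \ref{s:rank} contains the rank estimates. Theorem \ref{t:1}, Corollary \ref{c:ball} and Theorem \ref{t:2} are proved in Sections \ref{s:class}, \ref{s:ball} and \ref{s:high}, respectively.

\section{Normalization for Theorem \ref{t:1}}\label{s:norm}
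\subsection{The homogeneous models}
For $x=(z_0,z,w)\in V$ take $\la x,x\ra=\la z,\bar z\ra_l-\Im(w\bar z_0)$. For $Z=(z_0,z,\zeta,\tau,w)\in W$ take
\[
h(Z,Z)=\la z,\bar z\ra_{l'}+\Im(\tau\bar\zeta-w\bar z_0),\qquad CZ=(-\bar\zeta,\bar zD,-\bar z_0,-\bar w,-\bar\tau),
\]
where $D$ is the diagonal matrix of $\la\cdot,\cdot\ra_{l'}$. Then $B(Z,Z)=zz^t+i(z_0\tau-w\zeta)$. The vectors $Z=(1,z,\zeta,w\zeta+izz^t,w)$ form a chart of the quadric $B=0$. In this chart $h(Z,Z)=-\rho'$, and $CZ\in\C Z$ implies $|\zeta|=1$. So $\mathcal X^{2m+1}_{l'}$ is open in $\mathcal M$.

By Sylvester's theorem, $(W,h,C)$ is determined by its signature. By Witt's theorem, $O(p,q)$ is transitive on $\mathcal M$. We freely replace $h$ by $-h$ and $C$ by $e^{i\theta}C$. In particular, $h$ may have signature $(q,p)$.

\begin{lemma}\label{l:real}
\begin{enumerate}[\rm(a)]
\item $B$ is nondegenerate on every maximal negative subspace of $W$. A negative subspace on which $B$ vanishes has dimension at most half the negative index. The same holds for positive subspaces.
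\item Let $E\subset W$ be $h$-nondegenerate, and define $T\colon E\to E$ by $B|_E=h(\cdot,T\cdot)$. Then $\rank(1-T^2)\le\dim E^\perp$. If $T^2=1$ and $\dim E^\perp\le1$, then $CE=E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathcal N$ be negative. If $0\ne Z\in\mathcal N$ and $B(\mathcal N,Z)=0$, then $CZ$ is negative and orthogonal to $\mathcal N$, so $\mathcal N$ is not maximal. If $B|_{\mathcal N}=0$, then $\mathcal N\oplus C\mathcal N$ is a negative orthogonal sum.

(b) With $\pi$ the orthogonal projection onto $E$, we have $T=\pi C$ and $1-T^2=\pi C(1-\pi)C$ on $E$. If $T^2=1$, then $h(TZ,TZ)=h(Z,Z)=h(CZ,CZ)$. Hence $(1-\pi)CZ$ is null, and it vanishes if $\dim E^\perp\le 1$.
\end{proof}

\subsection{The rank of a map}
We may take the base point to be $x_0=(1,0,0)$. Let $\Omega\subset V$ be the cone over $\{|z|<\epsilon,\ |w|<\epsilon^2\}$, with $\epsilon$ small. The lift $F$ is holomorphic, homogeneous and nowhere zero on $\Omega$. After polarization, the mapping equations read
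\begin{equation}\label{e:map}
B(F,F)=0,\qquad P(x,y):=h(F(x),F(y))=Q(x,y)\la x,y\ra,
\end{equation}
where $Q$ is holomorphic in $x$ and antiholomorphic in $y$.

The \emph{rank} $\kappa\in\{0,1,\dots,\infty\}$ of $H$ is the dimension of the span of the functions $Q(\cdot,y)$. Equivalently, it is the supremum of the sizes of the nonzero minors $\det Q(x_i,y_k)$. It is unchanged by equivalences, by a change of lift, and by shrinking $\Omega$ or moving $x_0$. The map is degenerate if and only if $\kappa=0$, and isometric if and only if $\kappa=1$. If $\kappa<\infty$, then $Q(x,y)=h_K(g(x),g(y))$, where $(K,h_K)$ is a nondegenerate Hermitian space of dimension $\kappa$ and $g\colon\Omega\to K$ is holomorphic with values spanning $K$.

Conversely, a solution of \eqref{e:map} with $Q\not\equiv0$ defines a CR map into $\mathcal M$ near a generic point of $M$. Indeed, if $CF\in\C F$ on an open piece of $M$, then $[F]$ is constant, because real-valued CR functions on $M$ are constant.

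Let $E$ be the span of the values of $F$. Put $E_0=E\cap E^\perp$ and $R=\dim E/E_0$. The next lemma is a standard fact in the spirit of Calabi \cite{C}.

\begin{lemma}\label{l:fact}
Let $\tilde F$ be a map into a Hermitian space with $\tilde h(\tilde F(x),\tilde F(y))=P(x,y)$, and define $\tilde E,\tilde E_0$ as above. Then $\tilde F(x)\mapsto F(x)$ induces an isometry $\tilde E/\tilde E_0\to E/E_0$. If $p+q\le R+1$, or if $W$ and $E/E_0$ have the same negative or the same positive index, then $E_0=0$. In that case $F=\iota\circ\tilde F$ for a linear map $\iota\colon\tilde E\to W$ preserving the forms.
\end{lemma}
\begin{proof}
We have $\sum c_iF(x_i)\in E_0$ if and only if $\sum c_iP(x_i,\cdot)=0$, and likewise for $\tilde F$. Moreover, each index of $W$ exceeds the corresponding index of $E/E_0$ by at least $\dim E_0$.
\end{proof}

When $\kappa<\infty$, we can take $\tilde F=g(x)\otimes x\in K\otimes V$.

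\subsection{Isometries}\label{ss:iso}
If $\kappa=0$, then $E=E_0$. If $\kappa=1$, then $E/E_0\cong V$ up to sign by Lemma \ref{l:fact}, and the choice of a complement of $E_0$ gives $F=g\iota+\chi$. These are the formulas in I and II of Theorem \ref{t:1}, in any codimension.

Suppose $\kappa=1$ and $m=n$. The space $\iota V$ is too large to be $B$-isotropic. Hence $E_0=\C e$ and $E=e^\perp$ for a null vector $e$ with $Ce\notin\C e$. By Witt's theorem there are two cases: $B(e,e)=0$, or $B(e,e)=1$ and $\iota V=\{e,Ce\}^\perp$. Solving $B(F,F)=0$ gives, up to a factor,
\[
F=2B(\iota x,e)\,\iota x-B(\iota x,\iota x)\,e\qquad\text{or}\qquad F=\iota x+\sqrt{-B(\iota x,\iota x)}\;e.
\]
These are the maps $\ell^{(n)}$ and $I^{(n)}$ of \cite{HRS}.

\section{Estimates for the rank}\label{s:rank}
\subsection{Restriction to a flag}
Let $G\colon\Omega\to E/E_0$ be induced by $F$. Its components form a basis of the span $\cG$ of the functions $P(\cdot,y)$. For subspaces $L,L'\subset V$ meeting $\Omega$, let $\cG|_L$ be the space of restrictions to $L\cap\Omega$. Let $\cQ(L,L')$ be the span of the functions $Q(\cdot,y)|_L$ with $y\in L'\cap\Omega$.

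The set $\mathcal I=\{(x,y)\in\Omega^2\mid\la x,y\ra=0\}$ is connected, as the dilations $(z,w)\mapsto(sz,s^2w)$ show. Hence the flags $L_1\subset\dots\subset L_{n+1}=V$, $\dim L_k=k$, for which $L_1$ and $L_n^\perp$ meet $\Omega$ form a connected open subset $\mathcal F$ of the flag manifold. A subspace $L$ occurs in such a flag whenever $L$ and $L^\perp$ meet $\Omega$.

The dimensions of $\cG|_{L_k}$ and $\cQ(L_k,L_i^\perp)$, $i\le k$, are ranks of matrices depending holomorphically on the flag. They are therefore maximal for generic flags. Let $D_k$ be the generic dimension of $\cG|_{L_k}$, so that $D_0=0$ and $D_{n+1}=R$.

\begin{proposition}\label{p:flag}
\begin{enumerate}[\rm(a)]
\item $D_k-D_{k-1}\ge\min(\kappa,\,k,\,n+2-k)$ for $1\le k\le n+1$.
\item $D_k+D_{n+1-k}\le R$.
\item $D_a\le p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Assume $\kappa\geq1$. The case $k=1$ is clear. The case $k=n+1$ holds because $P(\cdot,y)$ vanishes on $y^\perp$. Let $2\le k\le n$, put $\delta=D_k-D_{k-1}$, and suppose $\delta<\min(k,n+2-k)$. We must show that $\kappa\le\delta$.

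For a generic flag, write $L_{k-1}=\{\xi=0\}$ with $\xi\in L_k^*$. The space $\mathcal K$ of elements of $\cG|_{L_k}$ divisible by $\xi$ has dimension $\delta$.

\emph{Step 1: generically, no nonzero element of $\mathcal K$ is divisible by $\xi^2$.} Suppose otherwise, and fix a generic $L_k$. For $\xi$ in an open set we can choose $f_\xi=\xi^sg_\xi\in\cG|_{L_k}$, depending holomorphically on $\xi$, with $s\ge2$ and $g_\xi\not\equiv0$ on $\{\xi=0\}$. Differentiation in a direction $\eta\in L_k^*$ gives
\[
\xi^{s-1}(s\eta g_\xi+\xi\,\partial_\eta g_\xi)\in\mathcal K.
\]
Let $\eta$ run through a basis of a complement of $\C\xi$. These $k-1$ functions and $f_\xi$ are linearly independent, as one sees by dividing by $\xi^{s-1}$ and restricting to $\xi=0$. This contradicts $\delta<k$.

\emph{Step 2.} For $y\in L_{k-1}^\perp$, the form $\la\cdot,y\ra|_{L_k}$ is a multiple of $\xi$, and generically a nonzero one. Hence $\xi\,\cQ(L_k,L_{k-1}^\perp)\subset\mathcal K$. By Step 1, restriction to $L_{k-1}$ is injective on $\cQ(L_k,L_{k-1}^\perp)$. Thus generically
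\[
\alpha:=\dim\cQ(L_k,L_{k-1}^\perp)=\dim\cQ(L_{k-1},L_{k-1}^\perp)\le\delta.
\]
If $\alpha>0$, choose $x_1,\dots,x_\alpha\in L_{k-1}$ and $y_1,\dots,y_\alpha\in L_{k-1}^\perp$ in $\Omega$ with $\det Q(x_i,y_{i'})\ne0$. Since $\alpha\le n+1-k$, some $k$-dimensional $L\supset L_{k-1}$ is orthogonal to all the $y_i$. Then $\dim\cQ(L,L^\perp)\ge\alpha$. It follows, also when $\alpha=0$, that for a generic flag
\[
\cQ(L_k,L_{k-1}^\perp)=\cQ(L_k,L_k^\perp).
\]

\emph{Step 3.} The right side does not depend on $L_{k-1}$. As $L_{k-1}$ varies in an open set of hyperplanes of $L_k$, the spaces $L_{k-1}^\perp$ cover an open subset of $\Omega$. By the identity theorem, $\dim\cQ(L_k,V)=\alpha$. So all minors of $Q$ of size $\alpha+1$ vanish when the points $x_i$ lie in a generic $L_k$. Since $\alpha+1\le k$, such tuples fill an open subset of $\Omega^{\alpha+1}$. Therefore $\kappa\le\alpha\le\delta$.

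(b) By \eqref{e:map}, $G(L_k\cap\Omega)$ and $G(L_k^\perp\cap\Omega)$ are orthogonal in the nondegenerate space $E/E_0$.

(c) If $L\ni x_0$ is totally isotropic of dimension $a$, then $G(L\cap\Omega)$ spans a totally isotropic space. Hence $\dim\cG|_L\le p$. In a chart of the Grassmannian, the totally isotropic $a$-planes are the $b\times a$ matrices $A$ with $A^*A=1$. They form a generic real submanifold, so no nonempty open piece of it lies in a proper analytic subset. Thus the bound holds for the generic $a$-plane.
\end{proof}

Summing the inequalities in (a) gives the following.

\begin{corollary}\label{c:rank}
If $\kappa\ge k$ and $2k\le n+3$, then $R\ge k(n+2-k)$. If $\kappa\ge2$, then $p\ge2a-1$. If $\kappa\ge3$ and $a\ge3$, then $p\ge3a-3$.
\end{corollary}

\subsection{Quadratic maps}
\begin{proposition}\label{p:quad}
If $\kappa\ge2$ and $D_2\le3$, then $Q(x,y)=g(x)\overline{g(y)}\la Jx,y\ra$ with $g$ holomorphic and $J$ self-adjoint of rank $\kappa$.
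\end{proposition}
\begin{proof}
Let $L=L_2$ be generic. We show that $\cG|_L=f\cdot S^2L^*$ for a meromorphic function $f$. We use the following observation. If $\la\cdot,y\ra^sQ_1(\cdot,y)|_L\in\cG|_L$ for all $y\in\Omega$, then
\begin{equation}\label{e:obs}
Q_1(\cdot,y)\,S^sL^*\subset\cG|_L\qquad\text{for }y\in L^\perp\cap\Omega.
\end{equation}
To see this, replace $y$ by $y+t\eta$ with $t$ real, divide by $t^s$, and let $t\to0$.

\emph{Case 1: $\cQ(L,L^\perp)$ contains independent functions $f_1,f_2$.} By \eqref{e:obs}, $f_1L^*+f_2L^*$ lies in a space of dimension at most three. Hence $f_1=f\xi_1$ and $f_2=f\xi_2$ for a basis $\xi_1,\xi_2$ of $L^*$, and the claim follows.

\emph{Case 2: $\dim\cQ(L,L^\perp)\le1$ for all $L$.} We first show that, near a generic point of $M$, we have $Q=\pm|g|^2$ on $M$ with $g$ holomorphic. We may assume $Q\not\equiv0$ on $M$, and work in an affine chart where $u=\log|Q|$ is defined.

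Let $[x]\in M$ and $X,Y\in x^\perp$ with $\la X,Y\ra=0$. Taking $L=\operatorname{span}(x,X)$ shows that $\partial_X\bar\partial_Yu=0$. Thus $\partial\bar\partial u$ is a multiple of the Levi form on $T^{(1,0)}M$. We now use the classical argument for CR-pluriharmonic functions (cf.\ \cite{BF}). After adding a multiple of $\rho$ to $u$, the closed form $dd^cu|_M$ vanishes on the kernel of a contact form $\theta$. So it equals $\theta\wedge\gamma$ for some $\gamma$, and $d\theta\wedge\gamma=0$ on $\ker\theta$. As $n\ge3$, this forces $\theta\wedge\gamma=0$. Hence $u|_M$ is the real part of a real-analytic CR function, as required.

Move $x_0$ to such a point. Since $\kappa\ge2$, we can write
\[
P(x,y)=\pm g(x)\overline{g(y)}\la x,y\ra+\la x,y\ra^sQ_1(x,y),\qquad s\ge2,
\]
where $Q_1\not\equiv0$ on $\mathcal I$, and $g$ is either zero or nowhere zero. By \eqref{e:obs} applied to $Q$, we have $gL^*\subset\cG|_L$. So \eqref{e:obs} also applies to $Q_1$. As $D_2\le3$, we get $s=2$, and the claim follows.

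Thus $[G]$ is rational of degree at most two on every line in an open set of lines. Separately rational holomorphic functions are rational \cite[Chapter IX]{BM}, so $[G]$ is a rational map of degree at most two. Write $G=gG_0$, where $G_0$ has coprime homogeneous components. Then $g$ is holomorphic, and $h(G_0(x),G_0(y))$ is divisible by the irreducible polynomial $\la x,y\ra$. The degree is two because $\kappa\ge2$.
\end{proof}

\begin{lemma}\label{l:jordan}
Let $Q$ be as in Proposition \ref{p:quad}.
\begin{enumerate}[\rm(a)]
\item If $\kappa=3$ and $a\le2$, then $R\ge3n-2$. If equality holds and $n=3$, then $J$ is diagonalizable with eigenvalues $\lambda,\lambda,-\lambda,0$.
\item Let $\kappa\ge4$, and let $a=1$ or $n\le4$. Unless $J^2$ is a nonzero scalar, we have $R\ge8,10,14$ for $n=3,4,5$, respectively, and $R\ge3n$ for $n\ge6$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $g^{-1}\cG$ is spanned by the products $\xi\cdot(\xi\circ J)$, $\xi\in V^*$. So it is the image of the derivation of $S^2V^*$ induced by $J$. By the Clebsch--Gordan formula, two distinct Jordan blocks of sizes $s,s'$ whose eigenvalues sum to zero contribute $\min(s,s')$ to the kernel. In addition, each nilpotent block of size $s$ contributes $\lceil s/2\rceil$. There are $n+1-\kappa$ nilpotent blocks. Hence
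\[
R=\kappa(n+1)-\tbinom\kappa2-e,\qquad
e=\sum\bigl(\lceil s/2\rceil-1\bigr)+\sum\bigl(\min(s,s')-1\bigr)+\sum\min(s,s').
\]
The sums run over nilpotent blocks, pairs of nilpotent blocks, and pairs of blocks with opposite nonzero eigenvalues, respectively. If the invertible part of $J$ has dimension $d$, the last sum is at most $\lfloor d^2/4\rfloor$.

(a) Here $R=3n-e$. List the sizes greater than one of the nilpotent blocks. The possibilities are $\emptyset$, $(2)$, $(3)$, $(2,2)$, $(4)$, $(3,2)$, $(2,2,2)$, and $e$ is at most $2,1,1,1,1,2,3$, respectively. In the last case the image of $J$ is totally isotropic of dimension three, so $a\ge3$. For $n=3$, the value $e=2$ can occur only in the first case, and only with the stated Jordan form.

(b) At most one nilpotent block has size greater than one. This is clear for $n\le4$. For $a=1$ it holds because $\ker J\cap\operatorname{im}J$ is totally isotropic. If the largest nilpotent block has size $r+1$, then $e\le\lfloor r/2\rfloor+(\kappa-r)^2/4\le\kappa^2/4$. For $4\le\kappa\le n$, concavity gives
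\[
R\ge\kappa\left(n+\tfrac32\right)-\tfrac34\kappa^2\ge\min\left(4n-6,\ \tfrac14n^2+\tfrac32n\right).
\]
Now let $\kappa=n+1$ with $J^2$ not scalar. If $J^2$ has more than one eigenvalue, then $e\le\lfloor d_1^2/4\rfloor+\lfloor d_2^2/4\rfloor$ with $d_1+d_2=n+1$ and $d_1,d_2\geq1$. Otherwise $J$ has a nontrivial block, and $e\le(d_1-1)d_2$, where $d_1,d_2$ are the multiplicities of $\pm\lambda$ in a suitable order. In both cases $e\le n^2/4$, so $R\ge\frac14n^2+\frac32n+1$. These bounds imply the assertion.
\end{proof}

\section{The classification of CR maps for $m\le2n-2$}\label{s:class}
\subsection{Maps of rank two}
For $j$ as in the introduction, the form $\Lambda(x,y)=\la x,jy\ra$ is alternating. Therefore \eqref{e:double} defines a real structure, with $\tilde B(X,X)=2\Lambda(X_1,X_2)$. Moreover,
\[
\tilde C\nu=-\sigma\nu,\qquad \tilde h(\nu,\nu)=2\sigma\la v,v\ra,\qquad \tilde h(\Phi_{j,v},\nu)=0.
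\]
So the real structure descends to the target of $\Phi_{j,v}$, and $\Phi_{j,v}$ solves \eqref{e:map} with $Q=|\la x,v\ra|^2+\sigma|\la x,jv\ra|^2$. For null $v$, the target has signature $(2a-1,2b-1)$ if $\sigma=1$, and $(n,n)$ if $\sigma=-1$. For non-null $v$, one of the two indices is larger by one.

Now let $H$ be any map of rank two. Changing the sign of $h$ if necessary, write $Q=|g_1|^2+\sigma|g_2|^2$. Put $\tilde F=(g_1x,g_2x)\in V\oplus V$, with $\tilde h$ as in \eqref{e:double}. The signature of $\tilde h$ is $(2a,2b)$ if $\sigma=1$, and $(n+1,n+1)$ if $\sigma=-1$.

\begin{lemma}\label{l:two}
Suppose that one index of $h$ is smaller than the corresponding index of $\tilde h$. Then it is smaller by exactly one. Up to a factor,
\[
F=\iota(u_1x,u_2x),\qquad u_i=\la x,v_i\ra,
\]
where $v_1,v_2$ are independent, $\nu=(v_2,-\sigma v_1)$, and $\iota\colon\nu^\perp\to W$ preserves the Hermitian forms. Furthermore, $\iota^*B$ is the restriction of $\tilde B(X,X)=2\Lambda(X_1,X_2)$ for an alternating form $\Lambda$ on $V$.
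\end{lemma}
\begin{proof}
By Lemma \ref{l:fact}, $\tilde E\ne V\oplus V$. So $g_1\xi_1+g_2\xi_2=0$ for linear forms $\xi_i$, not both zero. They are independent because the $g_i$ are. Hence $g_i=g_0u_i$ with $g_0$ holomorphic and $u_1,u_2$ independent linear forms. The relation is then unique up to a scalar, so
\[
\tilde E=\{u_2(X_1)=u_1(X_2)\}=\nu^\perp.
\]
Passing to a hyperplane lowers each index by at most one. Lemma \ref{l:fact} now gives the assertion about the index and the formula for $F$.

Extend $\iota^*B$ to a quadratic form $S_1(X_1)+S(X_1,X_2)+S_2(X_2)$ on $V\oplus V$, with $S$ bilinear. Then $u_1^2S_1(x)+u_1u_2S(x,x)+u_2^2S_2(x)=0$. So $S_1=u_2\beta_1$ and $S_2=-u_1\beta_2$ with $\beta_i$ linear. Subtract $(u_2(X_1)-u_1(X_2))(\beta_1(X_1)+\beta_2(X_2))$, which vanishes on $\nu^\perp$. This makes $S_1=S_2=0$, and then $S$ is alternating.
\end{proof}

\begin{proposition}\label{p:two}
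If $\kappa=2$ and $m\le2n-2$, then case {\rm III} of Theorem \ref{t:1} holds.
\end{proposition}
\begin{proof}
Lemma \ref{l:two} applies because $\dim W\le2n+1$. Define an antilinear map $j$ by $\Lambda(x,y)=\la x,jy\ra$, and define $\tilde C$ by \eqref{e:double}. Then $\tilde B=\tilde h(\cdot,\tilde C\cdot)$ and $\tilde C^2=-\sigma(j^2\oplus j^2)$. We first note:
\begin{equation}\label{e:par}
\text{if $j$ is invertible and $\rank(\tilde C^2-1)\le3$, then $j^2=-\sigma$.}
\end{equation}
Indeed, $j^2+\sigma$ then has rank at most one. Its rank is that of the alternating form $\la x,(j+\sigma j^{-1})y\ra$, and so is even.

\emph{Case 1: $\tilde h(\nu,\nu)\ne0$.} Then $\iota$ identifies $\nu^\perp$ with $W$, and $C=\pi\tilde C$, where $\pi$ is the projection onto $\nu^\perp$. As $\tilde B$ is nondegenerate on a hyperplane, its radical $\ker j\oplus\ker j$ has dimension at most one. So $j$ is invertible. The vectors $X$ with $X,\tilde CX\in\nu^\perp$ form a subspace of codimension at most two, and $\tilde C^2-1$ maps it into $\C\nu$. By \eqref{e:par}, $\tilde C$ is a real structure. Lemma \ref{l:real}(b), applied to $\nu^\perp\subset V\oplus V$, shows that $\tilde C\nu\in\C\nu$.

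\emph{Case 2: $\tilde h(\nu,\nu)=0$.} Then $E\cong\nu^\perp/\C\nu$ has codimension at most one in $W$. Since $\iota\nu=0$, we have $\tilde B(\nu^\perp,\nu)=0$, that is, $\tilde C\nu=c\nu$. Hence $\tilde C$ preserves $\nu^\perp$ and induces the map $T$ of Lemma \ref{l:real}(b). That lemma gives $\rank(1-T^2)\le1$. Therefore $\rank(\tilde C^2-1)\le3$ and $\rank(j^2+\sigma)\le1$.

If $c=0$, then $v_1,v_2\in\ker j$, which is impossible. So $c\neq 0$. It follows that $\ker\tilde C$ lies in $\nu^\perp$ and injects into $\ker T$. As $\dim\ker T\le1$, the map $j$ is invertible. By \eqref{e:par}, $j^2=-\sigma$. Hence $T^2=1$ and $CE=E$.

In both cases $j^2=-\sigma$, and so $\la jx,jy\ra=\sigma\la y,x\ra$. Also $\tilde C\nu=c\nu$ with $|c|=1$, and $\iota$ induces a standard embedding. After multiplying $C$ by a unimodular constant, we have $c=-\sigma$. This means $v_2=jv_1$.
\end{proof}

\subsection{Maps of higher rank}
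Suppose that $Q$ is as in Proposition \ref{p:quad} and that $J^2=\lambda^2\ne0$. After scaling, $\lambda\in\{1,i\}$. Let $U_\pm$ be the eigenspaces. They are orthogonal if $\lambda=1$, and totally isotropic of equal dimension if $\lambda=i$. Accordingly, $\la Jx,y\ra\la x,y\ra$ equals
\[
\la x_+,y_+\ra^2-\la x_-,y_-\ra^2\qquad\text{or}\qquad i\bigl(\la x_+,y_-\ra^2-\la x_-,y_+\ra^2\bigr).
\]
Hence $R=\dim S^2U_++\dim S^2U_-$. If $E_0=0$, then $E=S^2U_+\oplus S^2U_-$ and $F=(x_+^2,x_-^2)$ up to a factor. Comparing bidegrees in $B(F,F)=0$ shows that $B|_E$ has no mixed terms, and that it vanishes on the squares in each summand.

Let $\dim U_\pm=2$. In the coordinates $(u_1^2,\sqrt2u_1u_2,u_2^2)$ on $S^2U_\pm$, the form $B$ is $c_\pm(2X_1X_3-X_2^2)$. Take orthonormal bases of $U_\pm$ if $\lambda=1$, and dual bases if $\lambda=i$. Then $T^2$ acts on the two summands by the scalars
\begin{equation}\label{e:scal}
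|c_+|^2,\ |c_-|^2\quad(\lambda=1),\qquad\qquad -c_+\bar c_-,\ -\bar c_+c_-\quad(\lambda=i).
\end{equation}
So there are constants $c_\pm$ for which $T$ is a real structure. Any two such choices differ by an isometry of $V$ that is scalar on $U_+$ and on $U_-$. This defines $\Psi_J$. Its target has signature $(3,3)$ for $l=1$, and $(2,4)$ up to order for $l=0$.

\begin{lemma}\label{l:ver}
Let $\lambda=1$ and $E_0=0$. Then $\dim E^\perp$ is at least the number of eigenspaces $U_\pm$ that have dimension $1$, dimension $3$, or signature $(1,3)$.
\end{lemma}
\begin{proof}
The map $T$ preserves both summands. By Lemma \ref{l:real}(b), it suffices to show that $T^2\ne1$ on $S^2U$ for each such eigenspace $U$. Suppose that $T$ is a real structure on $S^2U$. Then $B$ is nondegenerate there, which excludes $\dim U=1$.

Let $\dim U=3$. The quadrics through the Veronese surface are $\tr(A\operatorname{adj}X)$ with $A$ symmetric, and they are degenerate if $A$ is. So in a suitable basis $B$ is proportional to $\tr X^2-(\tr X)^2$. Its dual form is proportional to $\tr Y^2-\frac12(\tr Y)^2$, which does not vanish on all $Y$ of rank one. But these $Y$ are the functionals $h(\cdot,u^2)=B(\cdot,Tu^2)$, and $B(Tu^2,Tu^2)=\overline{B(u^2,u^2)}=0$. This is a contradiction.

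Let $U$ have signature $(1,3)$. Differentiating $B(u^2,u^2)=0$ gives $Tu^2\in(uU)^\perp=S^2(u^\perp)$. If $u$ is null, then $h$ is semidefinite on $S^2(u^\perp)$ with radical $u\cdot u^\perp$, and $Tu^2$ is null. So $u$ divides $Tu^2$. By polarization, $u$ divides $T(y^2)$ whenever $\la u,y\ra=0$. This is impossible, since a nonzero quadratic tensor has at most two linear factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The ranks $0,1,2$ are covered by Section \ref{ss:iso} and Proposition \ref{p:two}. Let $\kappa\ge3$. Corollary \ref{c:rank} gives $3n-3\le R\le p+q\le2n+1$. Hence $n\le4$, $a\le 2$ and $E_0=0$. By Proposition \ref{p:flag}, we have $2D_2\le7$ if $n=3$, and $2D_2+3\le D_2+D_3\le9$ if $n=4$. So Proposition \ref{p:quad} applies, and Lemma \ref{l:jordan} leaves two cases.

In the first, $n=3$, $R=7$, $E=W$, and $J$ has eigenvalues $\lambda,\lambda,-\lambda,0$. In eigencoordinates $u_1,u_2,t,s$, the components of $F$ in a suitable basis are $u_iu_k$, $u_is$, $ts$ and $t^2$. No quadratic relation among these monomials involves $t^2$. So $B$ is degenerate, a contradiction.

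In the second, $J^2$ is a nonzero scalar. Since $R\le2n+1$, the eigenspaces have dimensions $\{2,2\}$, $\{1,3\}$ or $\{2,3\}$. For the last two we have $\lambda=1$ and $E=W$, contrary to Lemma \ref{l:ver}. For $\{2,2\}$ we have $\dim E^\perp\le1$, while $1-T^2$ has rank $0$, $3$ or $6$ by \eqref{e:scal}. Lemma \ref{l:real}(b) gives $T^2=1$ and $CE=E$. This is case IV.

The four cases exclude one another, since their ranks are $0,1,2,4$.
\end{proof}

\section{On proper holomorphic maps from $\mathbb B^n$ to $D^{\mathrm{IV}}_N$}\label{s:ball}
\begin{proof}[Proof of Corollary \ref{c:ball}]
The Lie ball is given by $|Z|<1$ and $r(Z):=1-2|Z|^2+|ZZ^t|^2>0$, and its Bergman kernel is a constant times $r^{-N}$. On $\C\oplus\C^N\oplus\C$ take
\[
h=-|Z_0|^2+|Z'|^2-|Z_\infty|^2,\qquad C(Z_0,Z',Z_\infty)=(\bar Z_\infty,\bar Z',\bar Z_0).
\]
Then $F=(1,\sqrt2H,HH^t)$ satisfies $B(F,F)=0$ and $h(F,F)=-r\circ H$. Near the given boundary point, $F$ solves \eqref{e:map} with $Q\not\equiv0$. Here $(a,b)=(1,n)$ and $m=N-1\le2n-2$.

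Case III of Theorem \ref{t:1} requires $a$ to be even or $a=b$, and case IV requires $n=3$. Thus $r\circ H=|g|^2(1-|z|^2)$ on an open subset of $\mathbb B^n$. Applying $\partial\bar\partial\log$ gives the identity there, and real-analyticity extends it to $\mathbb B^n$.
\end{proof}

\begin{remark}
The bound is optimal, by the example for $N=2n$ in \cite[Section 2]{XY}. The hypothesis $n\ge4$ is necessary by \cite{RS1,RS2}.
\end{remark}

\section{Higher codimensional case}\label{s:high}
We now prove Theorem \ref{t:2}. The implication (2)$\Rightarrow$(1) is clear.

\subsection{Examples}
To prove (3)$\Rightarrow$(2), we give for each listed pair a solution of \eqref{e:map} with $\kappa\ge2$ and $Q\not\equiv0$ on $M$. Standard embeddings then cover all larger signatures.

For (i) and (ii), take $W=V\oplus V$ with $\tilde h$ as in \eqref{e:double}. In orthonormal coordinates on $V$, let $S_1=\sum x_k^2$ and $S_2=S_1-2x_1^2$. The form $B=S_1(X_1)+S_2(X_2)$ comes from a real structure. The map
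\[
F=\bigl(\sqrt{S_2(x)}\,x,\ i\sqrt{S_1(x)}\,x\bigr)
\]
solves \eqref{e:map} with $Q=|S_2|+\sigma|S_1|$. This has rank two. It does not vanish identically on $M$, since a CR function of constant modulus is constant.

For (iv), use $\Phi_{j,v}$ with $\sigma=-1$ and $v$ null. For (iii), we may assume that $a$ or $b$ is even, since otherwise (i) applies. Embed $V$ in a space $\hat V$ of signature $(\hat a,\hat b)$, and restrict to $V$ the map $\Phi_{j,v}$ of $\hat V$ with $\sigma=1$ and $v$ null. The complement $V^\perp$ is zero or a non-null line, so it meets the isotropic plane $\operatorname{span}(v,jv)$ trivially. Hence the restriction still has rank two.

For (v) with $n=3$, use $\Psi_J$. For $n=4,5$, let $U$ be a three-dimensional Hermitian space with a real structure. Write $u^2=u_0+\tau e_0\in S^2U$, where $e_0$ is the real invariant unit tensor and $u_0\perp e_0$. Then $B(u^2,u^2)=3\tau^2$, so $B(u_0,u_0)=2\tau^2$. Replace $\C e_0$ by a plane of signature $(1,1)$, and choose $e$ in it with $h(e,e)=1$ and $B(e,e)=-2$. The map $f(u)=u_0+\tau e$ satisfies
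\[
B(f,f)=0,\qquad h(f,f)=\la u,u\ra^2.
\]
Its target has signature $(3,4)$ if $U$ has signature $(1,2)$, and $(1,6)$ if $U$ is definite. For a definite plane $U$, the map $f(u)=u^2$ has the same two properties, with target of signature $(0,3)$.

Now split $V=U_+\oplus U_-$ orthogonally, with $U_+$ of signature $(1,2)$. Put $F=(f(x_+),f(x_-))$, and reverse the sign of the second form. Then $Q=\la x_+,x_+\ra-\la x_-,x_-\ra$. The target has signature $(6,4)$ for $n=4$, and $(9,5)$ for $n=5$.

\subsection{Two obstructions}
\begin{lemma}\label{l:parity}
Assume the hypothesis of Lemma \ref{l:two}. If $\sigma=1$ and the deficient index is the negative one, then $a$ is even. If $\sigma=1$ and it is the positive one, then $b$ is even. If $\sigma=-1$, then $b\le a+1$.
\end{lemma}
\begin{proof}
We treat the negative index; the other case is symmetric. Let $\mathcal N$ be a maximal negative subspace of $V\oplus V$. Then $\mathcal N\cap\nu^\perp$ is a hyperplane of $\mathcal N$, and $\iota$ maps it onto a maximal negative subspace of $W$. By Lemma \ref{l:real}(a), the radical of $\tilde B|_{\mathcal N}$ has dimension at most one.

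Split $V=V_-\oplus V_+$ into definite parts. If $\sigma=1$, take $\mathcal N=V_-\oplus V_-$. The radical is two copies of the kernel of $\Lambda|_{V_-}$. So $\Lambda|_{V_-}$ is nondegenerate, and $a$ is even. If $\sigma=-1$, take $\mathcal N=V_-\oplus V_+$. Then $\tilde B|_{\mathcal N}$ has rank at most $2a$, so $b-a\le1$.
\end{proof}

\begin{proposition}\label{p:sphere}
Let $l=0$, $n\ge5$, $p\le n$ and $q\le2n-1$. If $n\le6$, assume also that $p+q\le3n-2$. Then $\kappa\le2$.
\end{proposition}
\begin{proof}
\emph{Case 1: $\kappa\ge4$.} By Proposition \ref{p:flag},
\[
R\ge D_2+D_{n-1}\ge 2D_2+\sum_{k=3}^{n-1}\min(4,k,n+2-k)=2D_2+4n-14.
\]
With the bound on $p+q$, this gives $D_2\le3$. By Proposition \ref{p:quad} and Lemma \ref{l:jordan}(b), $J^2$ is a nonzero scalar. We have $\lambda=1$ because $a=1$.

Now $R\ge(n+1)(n+3)/4$, so $n\le 7$. The eigenspaces have dimensions $\{3,3\}$, with $\dim W\le R+1$, or dimensions $\{2,4\}$, $\{3,4\}$, $\{4,4\}$, with $\dim W=R$. Thus $E_0=0$. Lemma \ref{l:ver} excludes all of these, except $\{2,4\}$ with a definite four-dimensional eigenspace. In that case $n=5$, and $W$ contains a definite subspace of dimension $10>q$, which is absurd.

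\emph{Case 2: $\kappa=3$.} Let $\mu$ be the codimension of $\tilde E$ in $K\otimes V$. Up to sign, $K\otimes V$ has signature $(3,3n)$ or $(n+2,2n+1)$. Since $q\le2n-1$, we have $\mu\ge2$. So there are independent linear maps $\xi,\xi'\colon V\to K^*$ with $\xi(x)g(x)=\xi'(x)g(x)=0$.

The covectors $\xi(x),\xi'(x)$ are generically independent. Otherwise both would be multiples of a constant covector, giving a linear relation among the components of $g$. Hence $g=g_0\gamma$, where $\gamma$ is the cross product $\xi\times\xi'$ with common factors removed.

If $\deg\gamma=1$, then $\mu=3$, and $R\ge3n-2$ by Lemma \ref{l:jordan}(a). If $\deg\gamma=2$, then $\mu=2$. Indeed, any relation $\xi''$ has $\xi''\times\xi$ and $\xi''\times\xi'$ equal to constant multiples of $\gamma$, so it is a constant combination of $\xi$ and $\xi'$. In this case $R\ge3(n+1)-2\mu=3n-1$.

In both cases $E_0=0$, so $F=\iota(\gamma\otimes x)$ up to a factor. Since $3n-\mu>q$, the space $K$ is indefinite, and we give it signature $(1,2)$. The positive index of $W$ is at least $2n-2>n$, so the negative index is $p$.

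Let $k=\gamma(x_1)\ne0$. There is a subspace $V_k\ni x_1$ of codimension at most two on which $\gamma$ takes values in $\C k$. It is $\gamma^{-1}(\C k)$ in degree one, and $\{\xi(x)k=\xi'(x)k=0\}$ in degree two. The form $B$ vanishes on $\iota(k\otimes V_k)$. If $k$ were negative, this space would contain a negative subspace of dimension $n-2>p/2$, contrary to Lemma \ref{l:real}(a).

Thus $[\gamma]$ is not dominant. It follows that $\deg\gamma=2$ and that the image is a smooth conic. So $\gamma=(u_1^2,u_1u_2,u_2^2)$ in a suitable basis, with $u_i=\la x,v_i\ra$. Moreover, $R=3n-1$, $E=W$, and $\tilde E^\perp$ is totally isotropic. Put $U=\operatorname{span}(v_1,v_2)$.

Suppose that $U$ is degenerate. We may assume that $v_1\perp U$ and that $v_2$ is positive. Define a basis of $K$ by $h_K(\gamma,k_i)=u_1^{2-i}u_2^i$, $0\le i\le2$. Then $\tilde E^\perp$ is spanned by
\[
k_0\otimes v_2-k_1\otimes v_1\qquad\text{and}\qquad k_1\otimes v_2-k_2\otimes v_1.
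\]
Hence $k_0,k_1$ span a totally isotropic plane in $K$, which is impossible.

So $V=U\oplus U^\perp$. Writing $x=x'+x''$ and dropping $g_0$, we have
\[
P=Q(x',y')\la x',y'\ra+Q(x',y')\la x'',y''\ra.
\]
The second term has rank $3(n-1)$, so the first has rank two. Thus the components of $F$ are two binary cubics $c_1(x'),c_2(x')$ together with those of $\gamma(x')\otimes x''$. The cubics are coprime, since a common factor would divide every $Q(\cdot,y')$. Therefore they satisfy no quadratic relation and no syzygy with quadratic coefficients. The terms of degree zero and one in $x''$ of $B(F,F)=0$ now show that $B$ does not involve the first two coordinates. This contradicts the nondegeneracy of $B$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of {\rm(1)$\Rightarrow$(3)} in Theorem \ref{t:2}]
Let $\kappa\ge2$, and suppose that (3) fails. The maps in III and IV of Theorem \ref{t:1} satisfy (iii), (iv) or (v). Hence $p+q\ge2n+2=2a+2b$. Since (i) and (ii) fail, we have $p\le n$, and either $p\le2a-1$ or $q\le2b-1$. For the same reason, Lemma \ref{l:two} applies whenever $\kappa=2$.

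\emph{Case 1: $p\le2a-1$.} By Corollary \ref{c:rank}, $p=2a-1$, and so $q\ge2b+1$. Since (iii) and (iv) fail, $a$ is odd and $a<b$. As $p\ge2$, we have $a\ge3$. Then $p<3a-3$, and Corollary \ref{c:rank} gives $\kappa=2$.

If $\sigma=-1$, both indices of $W$ are at least $n>p$, which is absurd. If $\sigma=1$, the positive index is at least $2b-1>p$. So the negative index is $2a-1$, and Lemma \ref{l:parity} makes $a$ even, a contradiction.

\emph{Case 2: $q\le2b-1$.} Then $2a+1\le p\le n$, so $b\ge a+2$. Since (iii) fails,
\begin{equation}\label{e:odd}
q\le2b-2\quad\text{or}\quad b\text{ is odd}.
\end{equation}
We claim that $\kappa=2$. Suppose that $\kappa\ge3$. Then
\[
3n-3\le R\le p+q\le n+2b-1=3n+1-2a,
\]
so $a\le2$.

If $a=2$, equality holds throughout. By \eqref{e:odd}, $b$ is odd, so $n=b+1\ge6$. Since $4n-8>3n-3$, Corollary \ref{c:rank} gives $\kappa=3$. Equality in Proposition \ref{p:flag}(a) gives $D_2=3$. Now Proposition \ref{p:quad} and Lemma \ref{l:jordan}(a) yield $R\ge3n-2$, a contradiction.

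If $a=1$ and $n=3$, then $q\ge4$, so (v) holds. If $a=1$ and $n=4$, then \eqref{e:odd} and $p+q\ge10$ force $(p,q)=(4,6)$, so (v) holds again. If $a=1$ and $n\ge5$, the hypotheses of Proposition \ref{p:sphere} are satisfied: use the failure of (v) for $n=5$, and \eqref{e:odd} for $n=6$. Each case is contradictory, which proves the claim.

Finally, if $\sigma=-1$, Lemma \ref{l:parity} contradicts $b\ge a+2$. If $\sigma=1$, the positive index of $W$ is at least $2b-1>n\ge p$, so it equals $q=2b-1$. Lemma \ref{l:parity} then makes $b$ even, contrary to \eqref{e:odd}.
\end{proof}

\end{document}
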